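\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}

\title{The $L^q$-spectrum of box-like self-affine measures for negative $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser found the $L^q$-spectrum of box-like self-affine measures for $q \geq 0$ under the rectangular open set condition, and conjectured that his formula persists for $q<0$. Under the same hypothesis, and with arbitrary overlaps in the projections, we extend the formula to an interval $(q_0,\infty)$ with $q_0<0$. On this interval it always gives the upper spectrum, and it gives the limit whenever the spectra of the two coordinate projections exist. We obtain all real $q$ in several settings, including strongly separated systems and totally disconnected Feng--Wang carpets, and we give a necessary and sufficient condition for the upper spectrum to take the conjectured value.

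The full conjecture is false. At any prescribed $q<0$, a system of three positive diagonal maps can have a strictly smaller spectrum, or no limit at all, even though the spectra of both projections exist.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The positive moments of a measure describe where it concentrates, and the negative moments describe where it is sparse. For the Bernoulli measures on planar box-like self-affine sets, the positive moments were determined by Fraser \cite[Theorem 2.6]{F}. He showed that, under the rectangular open set condition, the $L^q$-spectrum for $q\geq 0$ is a function $\gamma(q)$ built from singular values and the spectra of the two coordinate projections. He asked whether this remains true for $q<0$, and tentatively conjectured that it does \cite[Question 2.21]{F}.

We extend his theorem to negative $q$ and settle this question. The difficulty is that the rectangles in the construction may touch. For $q \geq 0$ this costs only a constant. For $q<0$, a sparse part of one rectangle can be hidden by a heavy part of its neighbour, and this can happen throughout the construction. We show that it cannot affect the spectrum when $|q|$ is small, but that it can when $|q|$ is large.

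\subsection{The $L^q$-spectrum}

We use the maximum norm, and balls are closed. For a compactly supported Borel probability measure $\nu$ on $\R$ or $\R^2$, and $q \in \R$, put
\[
M_\delta^q(\nu)=\sup \sum_k \nu\big(B(x_k,\delta)\big)^q,
\]
where the supremum is over \emph{packings}, that is, families of disjoint balls centred in the support of $\nu$. The upper and lower $L^q$-spectra are
\[
\overline{\tau}_\nu(q)=\limsup_{\delta\to0}\frac{\log M_\delta^q(\nu)}{-\log\delta},
\qquad
\underline{\tau}_\nu(q)=\liminf_{\delta\to0}\frac{\log M_\delta^q(\nu)}{-\log\delta}.
\]
If they agree, we say that the spectrum exists and denote it by $\tau_\nu(q)$. The question in \cite{F} also involves definitions by coverings and by integrals. For our measures and $q<0$ the three definitions agree, by \cite[Proposition 1.1]{F} and Lemma \ref{integral} below.

\subsection{Earlier work}

For $q \geq 0$, Fraser's theorem extended work of Feng and Wang \cite{FW} on diagonal matrices with positive entries. Closed forms for $\gamma$ were later studied in \cite{FLMY, QW}, and a nonlinear version was proved in \cite{FFL}.

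For $q<0$, Riedi \cite{R} treated self-similar measures with the open set condition, and Olsen \cite{O} treated Bedford--McMullen sponges with a very strong separation condition. The closest result to ours is due to Kolossv\'ary \cite{K}, who computed the spectrum for all real $q$ for diagonal systems in $\R^d$ whose principal projections are separated. In the plane these are the Lalley--Gatzouras and Bara\'nski carpets. In all of these results on negative $q$, the rectangles of the self-affine construction are aligned in rows or columns. We need no such alignment, and our maps may interchange the axes.

Without alignment the projections overlap. It is known that the negative moments of an overlapping self-similar measure can be dominated by an endpoint of its support, and that restricting the measure can then change its spectrum; see \cite{HL, S, FL, HHS}. This phenomenon lies behind our counterexamples.

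\subsection{Box-like measures and notation}

Let $S_i(z)=A_iz+a_i$, for $i\in\I$ with $2 \leq |\I|<\infty$, be contractions of $\R^2$ in which every $A_i$ is invertible and either diagonal or anti-diagonal. Given a positive probability vector $(p_i)_{i \in \I}$, the associated \emph{box-like measure} is the probability measure $\mu=\sum_i p_i\,\mu\circ S_i^{-1}$. Its support is the attractor $F$. As in \cite{F}, $\mu$ is of \emph{separated type} if all the $A_i$ are diagonal, and of \emph{non-separated type} otherwise.

\begin{defn}
The rectangular open set condition (ROSC) holds if there are bounded non-empty open intervals $J_1,J_2$ such that, with $R=J_1\times J_2$, the sets $S_i(R)$ are disjoint subsets of $R$.
\end{defn}

For a finite word $u=i_1\dots i_n\in\I^*$, write $S_u=S_{i_1}\circ\dots\circ S_{i_n}$, and define $A_u$ and $p_u$ as the corresponding products. Let $\ell_j(u)$ be the factor by which $A_u$ contracts the $j$th coordinate axis. The singular values $\alpha_1(u)\geq\alpha_2(u)$ are these two numbers in decreasing order, and we choose $j(u) \in \{1,2\}$ with $\ell_{j(u)}(u)=\alpha_1(u)$. Put $\alpha_{\min}=\min_i\alpha_2(i)$ and $p_{\min}=\min_ip_i$. The coordinate projections are $\pi_1$ and $\pi_2$.

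\section{Results}

\subsection{The function $\gamma(q)$ on the whole line}

Let $\bt=(t_1,t_2)\in\R^2$. Put $t_u=t_{j(u)}$ in the separated case and $t_u=\max\{t_1,t_2\}$ in the non-separated case, and define
\[
\psi_{\bt}^{s,q}(u)=p_u^q\,\alpha_1(u)^{t_u}\alpha_2(u)^{s-t_u},
\qquad
\Gamma_q(\bt)=\inf\Big\{s:\sum_{u\in\I^*}\psi^{s,q}_{\bt}(u)<\infty\Big\}.
\]
The function $\Gamma_q$ is non-decreasing in each variable. It is also continuous, because adding $\eta>0$ to each of $s,t_1,t_2$ decreases every term. Now set
\[
\tau_j(q)=\overline{\tau}_{\pi_j\mu}(q),\qquad \gamma(q)=\Gamma_q\big(\tau_1(q),\tau_2(q)\big)\qquad(q\in\R).
\]
For $q\geq0$ this is the function defined in \cite{F}, since the projected spectra then exist and coincide in the non-separated case. Using upper spectra allows us to define $\gamma(q)$ for $q<0$ without any assumption.

\subsection{The $L^q$-spectrum of box-like measures}

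We say that \emph{the formula holds at $q$} if
\begin{itemize}
\item $\overline{\tau}_\mu(q)=\gamma(q)$, and
\item $\tau_\mu(q)$ exists, provided that $\tau_{\pi_1\mu}(q)$ and $\tau_{\pi_2\mu}(q)$ exist.
\end{itemize}
Fraser's theorem states that, under the ROSC, the formula holds at every $q\geq0$. Our main result is the following.

\begin{thm}\label{main}
Let $\mu$ be a box-like measure.
\begin{itemize}
\item[(1)] For every $q<0$ we have $\overline{\tau}_\mu(q)\leq\gamma(q)$.
\item[(2)] If the ROSC holds, then there is $q_0<0$ such that the formula holds at every $q>q_0$.
\item[(3)] The formula holds at every $q\in\R$ if the ROSC holds together with any one of the following:
\begin{itemize}
\item[(a)] the sets $S_i(F)$ are pairwise disjoint;
\item[(b)] the $A_i$ are diagonal with positive diagonal entries, and $F$ is totally disconnected or has a connected component contained in $R$;
\item[(c)] for $j=1,2$ and all $i,i'\in\I$, either $\pi_jS_i=\pi_jS_{i'}$ or $\pi_jS_i(R)\cap\pi_jS_{i'}(R)=\emptyset$;
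\item[(d)] $F=\overline R$.
\end{itemize}
If $\mu$ is of separated type and $\ell_1(i)\geq\ell_2(i)$ for all $i$, then (c) is needed only for $j=1$.
\end{itemize}
\end{thm}

Part (1) is proved in Section \ref{uppersec}, and parts (2) and (3) in Section \ref{mainproof}. Condition (c) covers the planar carpets treated in \cite{K}. The other conditions, and part (2), put no restriction on overlaps in the projections.

We do not address the existence of the projected spectra for $q<0$, which is the separate problem \cite[Question 2.20]{F}. The next result shows that one cannot obtain the limit without it.

\begin{prop}\label{necessary}
Let $\mu$ be of separated type with $\ell_1(i)>\ell_2(i)$ for all $i$, and let $q<0$. If $\underline{\tau}_\mu(q)=\gamma(q)$, then $\tau_{\pi_1\mu}(q)$ exists.
\end{prop}

We prove Proposition \ref{necessary} in Section \ref{uppersec}.

\subsection{A necessary and sufficient condition}

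Assume the ROSC, let $q<0$, and suppose that $F$ lies in no horizontal or vertical line. Write $Q_j(z;r,\rho)$ for the closed rectangle centred at $z$ with half-side $r$ in the $j$th direction and $\rho$ in the other. Put
\[
N_j^q(r,\rho)=\sup\sum_k\mu\big(Q_j(z_k;r,\rho)\big)^q,
\]
where the supremum is over disjoint families of such rectangles which are centred in $F$ and \emph{contained in $R$}. The \emph{interior spectra} are
\[
\tau_j^\circ(q)=\lim_{\eps\downarrow0}\ \limsup_{r\to0}\frac{\log N_j^q(r,r^\eps)}{-\log r}\qquad(j=1,2),
\]
and $\underline\tau_j^\circ(q)$ is defined in the same way with a lower limit in $r$. Since $N_j^q(r,r^\eps)$ is non-decreasing in $\eps$, the outer limit is an infimum. Let $\gamma^\circ(q)=\Gamma_q(\tau_1^\circ(q),\tau_2^\circ(q))$.

\begin{thm}\label{criterion}
Under these assumptions,
\[
\gamma^\circ(q)\leq\overline{\tau}_\mu(q)\leq\gamma(q),
\]
and $\overline{\tau}_\mu(q)=\gamma(q)$ if and only if $\gamma^\circ(q)=\gamma(q)$.
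\end{thm}

We prove Theorem \ref{criterion} in Section \ref{critproof}.

\subsection{Failure of the conjecture}

The number $q_0$ in Theorem \ref{main} (2) cannot be taken to be $-\infty$, or even chosen independently of the measure.

\begin{thm}\label{counter}
For every $q_1<0$ there are box-like measures $\mu$ and $\mu'$ satisfying the ROSC, with the same three positive diagonal matrices and the same weights, such that the following holds for all $q\leq q_1$. The projected spectra exist and are the same for $\mu$ as for $\mu'$, so that both measures have the same $\gamma(q)$, but
\[
\overline{\tau}_\mu(q)<\gamma(q)\qquad\text{and}\qquad\underline{\tau}_{\mu'}(q)<\overline{\tau}_{\mu'}(q)=\gamma(q).
\]
\end{thm}

Thus, under the ROSC alone, no expression in the matrices, the weights and the values $\tau_1(q),\tau_2(q)$ can give the spectrum at every negative $q$. When the formula fails we obtain only the bounds in Theorem \ref{criterion}, and not the exact value. We prove Theorem \ref{counter} in Section \ref{counterproof}.

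\section{Examples}\label{examples}

For $a\in[1/12,1/4]$, consider
\[
S_1(x,y)=\Big(\frac{3x}4,\frac{y+1}2\Big),\quad
S_2(x,y)=\Big(\frac x4+a,\frac y2\Big),\quad
S_3(x,y)=\Big(\frac{x+1}2,\frac y2\Big),
\]
with weights $p_1=(3/4)^\beta$ and $p_2=p_3=(1-p_1)/2$, where $\beta\geq15$. The ROSC holds with $R=(0,1)^2$. Let $f_i$ be the action of $S_i$ on the first coordinate.

Given any sequence $\omega\in\{2,3\}^{\mathbb N}$ beginning with $32$, we can choose $a$ so that
\begin{equation}\label{glue}
\lim_{n\to\infty}f_{\omega_1}\circ\dots\circ f_{\omega_n}(0)=2/3.
\end{equation}
Indeed, in the coordinate $\xi=(1-x)/(1-4a/3)$ the maps $f_2$ and $f_3$ become $(\xi+3)/4$ and $\xi/2$. So $\omega$ codes a point $\xi(\omega)\in[3/8,1/2]$ which does not depend on $a$, and we take $a=3/4-1/(4\xi(\omega))$.

For $q<-12/\beta$ we will see that the moments of $\pi_1\mu$ are dominated by the point $0$, which comes from the corner $(0,1)$ of $F$. By construction, the images of this corner under $S_2$ and $S_3$ both lie in $S_1(F)$, where there is much more mass. The two measures in Theorem \ref{counter} come from the following sequences:
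\begin{itemize}
\item[(I)] $\omega=3222\dots$, which gives $a=1/4$;
\item[(II)] $\omega_n=3$ if $n=1$ or $k_m<n\leq k_m^2$ for some $m$, and $\omega_n=2$ otherwise, where $k_1=2$ and $k_{m+1}=k_m^4$.
\end{itemize}
In (I) the sparse corner is always hidden, while in (II) it is uncovered at a thin sequence of scales.

If the three vertical ratios in (II) are reduced by the same arbitrarily small amount, the pieces become disjoint and $\pi_1\mu$ is unchanged. Theorem \ref{main} (3) then shows that the spectrum exists and is given by the formula for all $q<-12/\beta$.

\section{Preliminary results and notation}

From now on $q<0$ is fixed and is omitted from the notation. We write $\psi^s$ for $\psi^s_{(\tau_1,\tau_2)}$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\mu$, $R$ and $q$, and on any parameters shown as subscripts. After a homothety we may assume that $F$, and $R$ when it is given, have diameter at most $1$.

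As $q<0$, shrinking the members of a packing about their centres can only increase the moment sum. So $M_\delta$ is non-increasing in $\delta$, and $N_j(r,\rho)$ is non-increasing in both variables. We use this without comment. A ball of radius $r\leq1$ centred in $F$ contains a cylinder of length $O(1+\log(1/r))$. Hence, for some $C>0$,
\begin{equation}\label{poly}
\nu(B(x,r))\gtrsim r^C\qquad\big(\nu\in\{\mu,\pi_1\mu,\pi_2\mu\},\ x\in\operatorname{supp}\nu,\ r\leq1\big),
\end{equation}
and all the spectra we consider are finite and non-negative.

The first lemma reconciles the definitions of the spectrum. Comparisons of this kind are studied in general in \cite{GT}.

\begin{lma}\label{integral}
If $\nu$ satisfies \eqref{poly}, then replacing $M_\delta(\nu)$ by $\int\nu(B(x,\delta))^{q-1}\,d\nu(x)$ changes neither $\overline\tau_\nu$ nor $\underline\tau_\nu$.
\end{lma}

\begin{proof}
The exponents defined by the integral are at most those defined by packings \cite[Proposition 1.1]{F}. For the converse, fix $\eps>0$ and a packing $\{B(x_k,\delta)\}$ with $\delta$ small. If $L=L(\eps)$ is large enough, then for each $k$ there is $\rho_k\in[\delta^{1+\eps},\delta/2]$ with $\nu(B(x_k,2\rho_k))\leq L\nu(B(x_k,\rho_k))$, since otherwise repeated halving would contradict \eqref{poly}. Integrating over the balls $B(x_k,\rho_k)$ gives
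\[
\int\nu(B(x,\delta^{1+\eps}))^{q-1}d\nu(x)\geq L^{-1}\sum_k\nu(B(x_k,2\rho_k))^q\geq L^{-1}\sum_k\nu(B(x_k,\delta))^q.
\]
Take the supremum over packings, and let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\begin{lma}\label{degenerate}
Assume the ROSC. If $F$ lies in a horizontal or vertical line, then $\tau_\mu=\gamma$. Otherwise there is a word $w$ with $A_w$ diagonal and $S_w(\overline R)\subset R$.
\end{lma}

\begin{proof}
At most four disjoint open rectangles with sides parallel to the axes can have a common point in their closures. So $F$ is not a singleton, and is therefore infinite.

Suppose $F\subset\R\times\{y_0\}$. Then all the $A_i$ are diagonal and the vertical maps all fix $y_0 \in \overline{J_2}$, so their images of $J_2$ meet. The horizontal maps therefore satisfy the open set condition. By \cite{R}, $\tau_\mu=\tau_1$ exists and solves $\sum_ip_i^q\ell_1(i)^{\tau_1}=1$. Since $\tau_2=0$, we have $\psi^{\tau_1}(u)=p_u^q\ell_1(u)^{\tau_1}$ for all $u$, and so $\gamma=\tau_1$. Vertical lines are symmetrical.

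If $F\subset\partial R$, then a small cylinder around a point of $F$ other than a corner lies in one side of $R$, so $F$ lies in a horizontal or vertical line. In the remaining case $F$ meets $R$. We take a long initial segment of a coding of a point of $F\cap R$, and add one letter if necessary to make its matrix diagonal.
\end{proof}

Whenever the ROSC is assumed below, we exclude the first case and fix such a word $w$. If $u\neq v$ have the same length, then $S_u(R)$ misses $S_v(\overline R)$. Therefore
\begin{equation}\label{exact}
\mu(S_uE)=p_u\,\mu(E)\qquad\text{for Borel sets }E\subset R.
\end{equation}
In the non-separated case, applying an anti-diagonal $S_i$ gives $N_{3-j}(\alpha_{\min}r,\alpha_{\min}\rho)\geq N_j(r,\rho)$, and so
\begin{equation}\label{swap}
\tau_1^\circ=\tau_2^\circ\quad\text{and}\quad\underline\tau_1^\circ=\underline\tau_2^\circ\qquad\text{if $\mu$ is of non-separated type.}
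\end{equation}

\section{Proof of Theorem \ref{criterion}}\label{critproof}

\subsection{The upper bound}\label{uppersec}

We use the stopping argument of \cite{F}, where this bound was anticipated. For $0<\delta<1$, let $\I_\delta$ be the set of words $u$ with $\alpha_2(u)<\delta$ such that no proper prefix has this property. Then $\alpha_2(u)\geq\alpha_{\min}\delta$ for $u\in\I_\delta$.

Take a packing of $F$ by $\delta$-balls, and assign each centre to a word $u\in\I_\delta$ for which it has the form $S_uz$ with $z\in F$. The set $S_uF$ has extent less than $\delta$ in its short direction, so
\[
\mu(B(S_uz,\delta))\geq p_u\,(\pi_{j(u)}\mu)\big(B(\pi_{j(u)}z,\delta/\alpha_1(u))\big).
\]
For the same reason, the intervals on the right which belong to a given $u$ are disjoint. Hence, for any $s\in\R$ and $\eta>0$, the balls assigned to $u$ contribute at most
\begin{equation}\label{upper}
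p_u^q\,M_{\delta/\alpha_1(u)}(\pi_{j(u)}\mu)\ \lesssim_{s,\eta}\ \delta^{-s-\eta}\,\psi^s(u)
\end{equation}
to the moment sum. Summing over $u$ with $s>\gamma$ proves Theorem \ref{main} (1). \hfill\qed

\begin{proof}[Proof of Proposition \ref{necessary}]
Here $\psi^\gamma$ is multiplicative and $(\psi^\gamma(i))_{i\in\I}$ is a probability vector. Let $\chi_j=-\sum_i\psi^\gamma(i)\log\ell_j(i)$ and $\theta=1-\chi_1/\chi_2>0$, and fix $0<\eps<\theta$. By the large deviation bound for sums of bounded independent random variables, the words $u\in\I_\delta$ with $\delta/\alpha_1(u)\notin[\delta^{\theta+\eps},\delta^{\theta-\eps}]$ have total $\psi^\gamma$-weight $O_\eps(\delta^{2\eta})$ for some $\eta>0$. Use the right side of \eqref{upper} for these words and the left side for the others. This gives
\[
M_\delta(\mu)\lesssim_\eps\delta^{-\gamma+\eta}+\delta^{-\gamma+(\theta-\eps)\tau_1}M_{\delta^{\theta+\eps}}(\pi_1\mu).
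\]
If $\underline\tau_\mu=\gamma$, it follows that $(\theta+\eps)\underline\tau_{\pi_1\mu}\geq(\theta-\eps)\tau_1$. Let $\eps\to0$.
\end{proof}

\subsection{The lower bound}

For the rest of the paper we assume the ROSC. An upper limit gives information only at certain scales. To use it, we pass to a subsystem whose maps share one linear part, a device also used in \cite{FJS}.

\begin{prop}\label{lower}
We have $\overline\tau_\mu\geq\Gamma(\tau_1^\circ,\tau_2^\circ)$ and $\underline\tau_\mu\geq\Gamma(\underline\tau_1^\circ,\underline\tau_2^\circ)$.
\end{prop}

\begin{proof}
By \eqref{exact} and the ROSC, any set $\mathcal J$ of words of equal length satisfies
\begin{equation}\label{push}
M_\delta(\mu)\geq\sum_{u\in\mathcal J}p_u^q\,N_{j(u)}\big(\delta/\alpha_1(u),\delta/\alpha_2(u)\big).
\end{equation}
Let $\bt$ be either of the two pairs in the statement, and let $s<\Gamma(\bt)$. Then $\sum_{u\in\I^k}\psi_\bt^s(u)$ grows exponentially along a subsequence, for otherwise the series would converge at every exponent greater than $s$. The matrices $A_u$ with $u\in\I^k$ take only polynomially many values. We can therefore find a set $\mathcal J$ of words with a common length and a common matrix $A$ for which $\sum_{u \in \mathcal J}\psi_\bt^s(u)$ is as large as we like. Appending one letter changes this sum by a bounded factor, so we may assume that $A$ is diagonal. Let $a\geq b$ be its singular values and let $j$ be its long direction. Using \eqref{swap} in the non-separated case, we have
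\[
\sum_{u\in\mathcal J}p_u^q\geq b^{-s}(b/a)^{t_j}.
\]
If $a=b$, fix $\rho$ with $N_j(\rho,\rho)\geq1$. Applying \eqref{push} to $\mathcal J^n$ gives $M_{\rho b^n}(\mu)\geq b^{-ns}$, so $\underline\tau_\mu\geq s$.

If $a>b$, fix $\eps>0$ and suppose that $N_j(r,r^\eps)\geq r^{-t_j+\eps}$. Let $n$ be least with $(b/a)^n\leq r$, and put $\delta=b^nr^\eps$. Applying \eqref{push} to $\mathcal J^n$ gives
\[
M_\delta(\mu)\geq b^{-ns}(b/a)^{nt_j}r^{-t_j+\eps}\gtrsim_{a,b}b^{-ns}r^\eps\geq\delta^{-s+C\eps},
\]
where $C$ depends only on $a,b$ and $s$. For the first pair $\bt$, this applies to arbitrarily small $r$. For the second, it applies to $r=(b/a)^n$ for all large $n$, and so to a geometric sequence of values of $\delta$. Letting $\eps\to0$ and then $s\uparrow\Gamma(\bt)$ proves both claims.
\end{proof}

\subsection{Strict inequality}

We prove a statement at a single scale, since this is needed for example (II).

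\begin{prop}\label{strict}
Suppose that $t_1,t_2\geq0$ and $\Gamma(\bt)<\gamma$. For every sufficiently small $\eps>0$ there is $\eta>0$ such that, for all sufficiently small $\delta$, the condition
\begin{equation}\label{window}
N_j(r,r^\eps)\leq r^{-t_j}\qquad\text{for $j=1,2$ and all $r\in[\delta^2,\delta^\eps]$}
\end{equation}
implies $M_\delta(\mu)\leq\delta^{-\gamma+\eta}$.
\end{prop}

\begin{proof}
Let $k$ be the largest integer with $\alpha_{\min}^{k|w|}\geq\delta^{\eps^2}$. Each $u\in\I_\delta$ has more than $k|w|$ letters. Cut its last $k|w|$ letters into $k$ blocks of length $|w|$, and call $u$ \emph{good} if one of these blocks is $w$, and \emph{bad} otherwise. Assign the balls of a packing to words as in Section \ref{uppersec}.

\emph{Good words.} A ball assigned to a good word has centre $S_vz$, where $z\in S_wF$ and $\delta\leq\alpha_2(v)\leq\delta^{1-\eps^2}$. Put $r=\delta^{1+\eps}/\alpha_1(v)\in[\delta^2,\delta^\eps]$. Since $r^\eps\leq\delta/\alpha_2(v)$, the preimage of the ball under $S_v$ contains $Q_{j(v)}(z;r,r^\eps)$. For small $\delta$ this rectangle lies in $R$. Fix $s\in(\Gamma(\bt),\gamma)$. By \eqref{window}, the balls associated with $v$ contribute at most
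\[
p_v^q\,r^{-t_v}\leq\delta^{-s-C\eps}\psi_\bt^s(v),
\]
where $C$ depends only on $s$ and $\bt$. The sum over all $v$ is $O_{s,\bt}(\delta^{-s-C\eps})$, and we require that $s+C\eps<\gamma$.

\emph{Bad words.} Let $s'\in(\gamma,\gamma+1)$. Since $A_w$ is diagonal, inserting $w$ anywhere in a word changes its probability and both of its contraction factors by bounded amounts. So it multiplies $\psi^{s'}$ by at least some $c>0$, which does not depend on $s'$.

Given a bad word, choose $l$ of its $k$ blocks and insert $w$ in front of each. For fixed $l$, the resulting word determines both the bad word and the choice: the inserted blocks are exactly the copies of $w$ among its last $k+l$ blocks. Thus
\[
\binom kl c^l\sum_{u\text{ bad}}\psi^{s'}(u)\leq\sum_{u\in\I^*}\psi^{s'}(u).
\]
Summing over $l$ gives
\[
\sum_{u\text{ bad}}\psi^{s'}(u)\lesssim_{s'}(k+1)(1+c)^{-k}\lesssim_\eps\delta^{3\eta'}
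\]
for some $\eta'\in(0,1)$ which depends on $\eps$ but not on $s'$. Take $s'=\gamma+\eta'$. By \eqref{upper}, the bad words contribute $O_\eps(\delta^{-\gamma+\eta'})$. The two estimates together prove the proposition.
\end{proof}

The two inequalities in Theorem \ref{criterion} have now been proved. If $\gamma^\circ<\gamma$, use the continuity of $\Gamma$ to choose $t_j>\tau_j^\circ$ with $\Gamma(\bt)<\gamma$. For small $\eps$, condition \eqref{window} holds for all small $\delta$, and so $\overline\tau_\mu<\gamma$. This completes the proof of Theorem \ref{criterion}. \hfill\qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

For $q\geq0$ the formula is \cite[Theorem 2.6]{F}, so we continue to take $q<0$. Consider the following property of a direction $j$:
\begin{equation}\label{goal}
\tau_j^\circ\geq\tau_j,\qquad\text{and}\qquad\underline\tau_j^\circ\geq\tau_j\ \text{ if $\tau_{\pi_j\mu}$ exists.}
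\end{equation}
By the upper bound and Proposition \ref{lower}, the formula holds if both directions have this property. In the non-separated case we need only one direction with $\tau_j=\max\{\tau_1,\tau_2\}$. In the separated case with $\ell_1(i)\geq\ell_2(i)$ for all $i$, we need only $j=1$.

\subsection{Moving away from two of the sides}

Let $d_j(z)$ be the distance from $z$ to the two sides of $R$ parallel to the $j$th axis. The next lemma shows that the other two sides cause no difficulty.

\begin{lma}\label{centre}
There is $\kappa>0$ such that, for all $z\in F$, $0<r<1$ and $j\in\{1,2\}$, some $z'\in F$ satisfies
\[
B(\pi_jz',\kappa r)\subset J_j\cap B(\pi_jz,r)\qquad\text{and}\qquad d_j(z')\geq2\kappa\,d_j(z).
\]
Consequently, if the intervals $B(\pi_jz_k,r)$ are disjoint, where $z_k\in F$ and $d_j(z_k)\geq\rho>0$, then
\begin{equation}\label{lift}
\sum_k(\pi_j\mu)\big(B(\pi_jz_k,r)\big)^q\leq N_j(\kappa r,\kappa\rho).
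\end{equation}
\end{lma}

\begin{proof}
Take $j=1$, and let $\theta>0$ be the distance from $S_w(\overline R)$ to $\partial R$. Let $u$ be the shortest prefix of a coding of $z$ for which $S_u(R)$ has width at most $r$. This width is $\gtrsim r$. Let $h$ be the height, and choose any $z'\in S_{uw}F$. The distance from $z'$ to the vertical sides of $S_u(R)$ is at least $\theta$ times the width, which gives the inclusion. Moreover,
\[
d_1(z')\geq\max\{\theta h,\ d_1(z)-h\}\geq\theta\, d_1(z)/2.
\]
For \eqref{lift}, use the rectangles $Q_1(z_k';\kappa r,\kappa\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (3)}\label{allq}

We prove \eqref{goal} for $j=1$, the other direction being symmetrical. In case (d), every point of $\pi_1F$ has a preimage in $F$ halfway up $R$, and \eqref{lift} applies directly.

In the other cases, fix a small $\rho>0$ and take a packing $\{B(x_k,r)\}$ of $\pi_1F$ with $r\leq\rho$. Lemma \ref{centre} gives rectangles $Q_k=Q_1(z_k;\kappa r,\rho)$ with $z_k\in F$ and $\pi_1Q_k\subset J_1\cap B(x_k,r)$. For each $k$ we find a word $v$, from a fixed list of at most two words with diagonal matrices, such that
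\begin{equation}\label{expose}
S_vQ_k\subset R\qquad\text{and}\qquad\mu(S_vQ_k)\leq(\pi_1\mu)(B(x_k,r)).
\end{equation}
One of the words accounts for at least half of the moment sum. So $N_1(cr,c\rho)\geq\frac12M_r(\pi_1\mu)$ for a constant $c>0$, which implies \eqref{goal}.

\emph{Case (a).} Take $v=w$. For small $\rho$, the rectangle $S_wQ_k$ lies in $R$ and misses $S_uF$ for every other word $u$ of length $|w|$. Its measure is therefore $p_w\mu(Q_k)$.

\emph{Case (b).} Since $F$ meets $R$, under either hypothesis some component of $F$ lies in $R$. A component of a compact set is the intersection of the relatively clopen sets containing it, so there is a non-empty relatively clopen set $E\subset F$ with $E\subset R$. Fix a large $n$, and let $\mathcal U$ consist of the words $u\in\I^n$ for which $S_uF$ meets $E$. The rectangles $S_u(\overline R)$ with $u\in\mathcal U$ then lie in $R$ and miss the compact set $F\setminus E$.

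If $z_k$ is in the upper half of $\overline R$, let $v\in\mathcal U$ be a fixed word whose rectangle has the highest top side. For small $\rho$, the set $S_vQ_k$ lies in $R$ and misses $F\setminus E$. It can leave $S_v(R)$ only through the relative interior of the top side. The other rectangles indexed by $\mathcal U$ reach no higher than this side and have interiors disjoint from $S_v(R)$, so their closures miss $S_vQ_k$. Hence $\mu(S_vQ_k)=p_v\mu(Q_k)$. If $z_k$ is in the lower half, use a word whose rectangle has the lowest bottom side.

\emph{Case (c).} By induction, the alternative in (c) holds for any two words of equal length. Take $v=w$, and write $\pi_1S_w=g\pi_1$. For an interval $I\subset J_1$, the only words $u$ of length $|w|$ contributing to $(\pi_1\mu)(gI)$ are those with $\pi_1S_u=\pi_1S_w$. So $(\pi_1\mu)(gI)\leq(\pi_1\mu)(I)$, and \eqref{expose} follows with $I=\pi_1Q_k$. \hfill\qed

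\subsection{The boundary graph}

For part (2) we must control the points of $\pi_jF$ all of whose preimages are close to a side of $R$. The cylinders along a side may well project onto all of $\pi_jF$. We show that, when they do, most of them can be replaced by cylinders away from that side.

For a closed side $e$ of $R$ parallel to the $j$th axis, write
\[
\pi_e=\pi_j,\qquad J_e=J_j,\qquad K_e=\pi_jF,\qquad s_e=\dim_{\mathrm H}K_e.
\]
Since $K_e$ is not a singleton, it contains two disjoint similar copies of itself, so $s_e>0$. Form a directed graph on the four sides, with an arrow labelled $i$ from $e$ to $e'$ whenever $S_i(e')\subset e$. A path is determined by its initial side and its label. A path $v$ from $e$ to $e'$ induces a similarity $f_v$ of the line by $\pi_eS_v=f_v\pi_{e'}$, and we let $c_v>0$ be its contraction ratio. We have $f_vK_{e'}\subset K_e$, and also the following facts.
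\begin{itemize}
\item[(E1)] If the word $v$ labels no path from $e$, then $\operatorname{dist}(S_v\overline R,e)\gtrsim\alpha_{\min}^{|v|}$. To see this, consider the first letter at which the path cannot be continued.
\item[(E2)] If neither of two paths from $e$ extends the other, then their open intervals $f_v(J_{e'})$ are disjoint. This is because the corresponding open rectangles are disjoint and both have a side in $e$.
\item[(E3)] The number $s_e$ is constant along paths. In the separated case paths preserve direction, and otherwise each of $\pi_1F$ and $\pi_2F$ contains a similar copy of the other.
\end{itemize}
Call a path $v$ from $e$ to $e'$ \emph{redundant} if $f_vK_{e'}\subset\pi_eS_wF$. Let $\mathcal V_k(e)$ be the set of paths of length $k$ from $e$ with no redundant subpath.

\begin{lma}\label{rigid}
For every side $e$, $\sum_{v\in\mathcal V_k(e)}c_v^{s_e}\to0$ as $k\to\infty$.
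\end{lma}

Step 3 of the proof is related to the instability theorem for intersections of self-similar sets in \cite{EKM}. The use of near-arithmetic progressions is as in \cite{FHOR}.

\begin{proof}
Each path consists of at most four pieces inside strongly connected components, joined by single arrows. It suffices to show that the sum decays exponentially within each component. So fix a component, consider only paths inside it, and write $s$ for the common value of $s_e$.

Let $T$ be the matrix whose $(e,e')$ entry is the sum of $c_i^s$ over the arrows from $e$ to $e'$. If its spectral radius is less than $1$ we are done, so assume otherwise. Let $E_e\subset K_e$ be the graph-directed attractors of the component. They satisfy the open set condition by (E2). By \cite{MW}, their dimension is the exponent at which the spectral radius is $1$. This dimension is at most $s$, so it equals $s$ and $T$ has spectral radius $1$. The open set condition also gives the standard estimate
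\begin{equation}\label{regular}
\mathcal H^s(E_e\cap B(x,r))\asymp r^s\qquad(x\in E_e,\ 0<r\leq1).
\end{equation}
If $(h_e)$ is a positive right eigenvector of $T$, then the numbers $c_v^sh_{e'}/h_e$ are the path probabilities of an irreducible finite Markov chain. The probability that this chain avoids a given path for $k$ steps decays exponentially. It is therefore enough to find one redundant path.

\emph{Step 1: $E_e=K_e$ for every side in the component.} Otherwise there is a word with diagonal matrix whose action $g$ on the coordinate $\pi_e$ satisfies $g(\overline{J_e})\cap E_e=\emptyset$. For large $n$, the interval $g(J_e)$ misses the intervals of all paths from $e$ of length at least $n$. Stop the chain at its first return to $e$ after time $n$. The resulting loops $v$ satisfy $\sum c_v^s=1$, and their intervals are disjoint by (E2). Finitely many of the $f_v$, together with $g$, thus form a self-similar system with the open set condition and dimension greater than $s$. Its attractor lies in $K_e$, which is a contradiction.

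\emph{Step 2: the case $s=1$.} By (E2), the vector $L=(|J_e|)_e$ satisfies $TL\leq L$. As $T$ is irreducible with spectral radius $1$, equality holds. The closed intervals of the paths from $e$ of any given length therefore tile $\overline{J_e}$. So $K_e=\overline{J_e}$, and the non-degenerate interval $\pi_eS_wF$ contains the closed interval of some path, which is then redundant.

\emph{Step 3: the case $s<1$.} Fix $e$, and write $K=K_e$ and $\pi_eS_w=g\pi_e$. The set $gK\subset K$ has positive $\mathcal H^s$-measure, so it contains a point $x$ with
\begin{equation}\label{density}
\mathcal H^s\big((K\setminus gK)\cap B(x,r)\big)=o(r^s)\qquad(r\to0).
\end{equation}
By Step 1 there are arbitrarily long paths $u_n$ from $e$ to some fixed side $e''$ with $x\in gf_{u_n}K_{e''}$. Put $I_n=gf_{u_n}J_{e''}$. By Step 1 and (E2), $gK\cap I_n\subset gf_{u_n}K_{e''}$.

Since $K_{e''}$ meets $J_{e''}$, the interval $I_n$ contains a point of $K$ at distance $\gtrsim|I_n|$ from its endpoints. So there is a path $v_n$ from $e$ whose closed interval lies in $I_n$, with $c_{v_n}\asymp|I_n|$. Passing to a subsequence, we may assume that all the $v_n$ end at the same side $e'$, and that the similarities $\phi_n=(gf_{u_n})^{-1}f_{v_n}$ converge to a similarity $\phi$. Write $K'=K_{e'}$ and $K''=K_{e''}$. Then \eqref{density} gives
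\begin{equation}\label{almost}
\mathcal H^s(\phi_nK'\setminus K'')\to0.
\end{equation}
The sets $\phi_nK'$ lie in shrinking neighbourhoods of the compact set $\phi K'$, and $\mathcal H^s(K'')<\infty$. So \eqref{almost} implies $\mathcal H^s(\phi_nK'\setminus\phi K')\to0$. In other words, the maps $\sigma_n=\phi^{-1}\phi_n$ tend to the identity and satisfy $\mathcal H^s(\sigma_nK'\setminus K')\to0$.

Suppose that infinitely many $\sigma_n$ differ from the identity, and fix $N$. For large such $n$, the set of $y$ with $y,\sigma_ny,\dots,\sigma_n^Ny\in K'$ has positive measure, so it contains a point not fixed by $\sigma_n$. Put $d=|\sigma_ny-y|$. If $n$ is large enough, these $N+1$ points are monotone, with consecutive gaps between $d/2$ and $2d$. Then \eqref{regular} gives $Nd^s\lesssim(Nd)^s$, which is false for large $N$.

Hence $\phi_n=\phi$ for all large $n$, and \eqref{almost} shows that $\phi K'\setminus K''$ is null. This set is relatively open in $\phi K'$, so it is empty by \eqref{regular}. Therefore $f_{v_n}K'\subset gf_{u_n}K''\subset gK$, and $v_n$ is redundant.
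\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}

Choose $k$ so that all four sums in Lemma \ref{rigid} are at most $1/4$, and define $q_0<0$ by $p_{\min}^{kq_0}=2$. Let $q_0<q<0$. Take either direction $j$ in the separated case, and a direction maximising $\tau_j$ in the non-separated case, and put $t=\tau_j$. We prove \eqref{goal}.

Since $q<0$, the exponent $t$ is at least the upper box dimension of $\pi_jF$. Every side $e$ which can be reached from a side parallel to the $j$th axis therefore satisfies $s_e\leq t$ and $\overline\tau_{\pi_e\mu}\leq t$, and hence
\begin{equation}\label{half}
\sum_{v\in\mathcal V_k(e)}p_v^q\,c_v^t\leq\tfrac12.
\end{equation}
Fix $0<\eps<1$. For small $r$, let $n$ be the largest integer with $\alpha_{\min}^{kn}\geq r^{\eps/2}$. Then $2^{-n}\lesssim r^{2\eta}$ for some $\eta=\eta(\eps)>0$. We claim that each $x\in\pi_jF$ is of at least one of the following types:
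\begin{itemize}
\item[(i)] $x=\pi_jz$ for some $z\in F$ with $d_j(z)\gtrsim r^{\eps/2}$;
\item[(ii)] $x\in f_vK_{e'}$ for some path $v\in\mathcal V_{kn}(e)$ ending at $e'$, where $e$ is parallel to the $j$th axis.
\end{itemize}
Indeed, take a preimage of $x$ in $F$, and let $v$ consist of the first $kn$ letters of one of its codings. If $v$ labels no path from either of the two sides, then (i) holds by (E1). If it labels such a path and the path has a redundant subpath, let $v'$ be the part preceding that subpath. Then $x\in\pi_jS_{v'w}F$, and (i) holds because $S_{v'w}F$ is at distance $\gtrsim\alpha_{\min}^{kn}$ from $\partial R$. In the remaining case (ii) holds.

Now take a packing of $\pi_jF$ by $r$-balls. By \eqref{lift}, for small $r$ the centres of type (i) contribute at most $N_j(\kappa r,r^\eps)$. For a path $v$ as in (ii) we have $\pi_j\mu\geq p_v\,(\pi_{e'}\mu)\circ f_v^{-1}$. The centres in $f_vK_{e'}$ therefore contribute at most
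\[
p_v^q\,M_{r/c_v}(\pi_{e'}\mu)\lesssim_\eta p_v^q\,c_v^t\,r^{-t-\eta}.
\]
Cut each $v$ into $n$ blocks of length $k$ and apply \eqref{half}. The total contribution of type (ii) is then $O_\eta(2^{-n}r^{-t-\eta})$. We conclude that
\[
M_r(\pi_j\mu)\leq N_j(\kappa r,r^\eps)+O_\eps(r^{-t+\eta}).
\]
Along any sequence of scales on which $M_r(\pi_j\mu)=r^{-t+o(1)}$, the last term is negligible, and so $N_j(\kappa r,(\kappa r)^\eps)\geq r^{-t+o(1)}$. Such a sequence always exists, and every sequence tending to $0$ has this property if $\tau_{\pi_j\mu}$ exists. As $\eps$ was arbitrary, this proves \eqref{goal}. \hfill\qed

\section{Proof of Theorem \ref{counter}}\label{counterproof}

Consider the measures of Section \ref{examples}, with $\beta\geq15$ chosen so that $\beta|q_1|>12$. Fix $q\leq q_1$ and put $t=\beta|q|>12$. We write $\mu$ for whichever measure is under discussion, and $\nu=\pi_1\mu$. The support of $\nu$ is $[0,1]$. The other projection is the dyadic Bernoulli measure with weights $p_1$ and $1-p_1$, so its spectrum exists by \cite{R} and does not depend on $\omega$.

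\subsection{The horizontal projection}

The intervals $f_{1^k3}[1/4,1]=(3/4)^k[5/8,1]$, for $0\leq k\leq4$, cover $[1/4,1]$. The word $1^k3$ has contraction ratio $(3/4)^k/2$, and its weight satisfies
\[
p_{1^k3}\geq\tfrac13(3/4)^{k\beta}\geq\big((3/4)^k/2\big)^{2\beta/3},
\]
because $(9/8)^{2\beta/3}\geq3$. Coding points by these five words shows that $\nu(B(x,r))\gtrsim r^{2\beta/3}$ for $x\in[1/4,1]$. Only $f_1[0,1]$ meets $[0,a)$, so $\nu([0,r])\asymp r^\beta$. Applying powers of $f_1$, we obtain
\begin{equation}\label{mass}
\nu(B(x,r))\gtrsim\max\{x,r\}^{\beta/3}\,r^{2\beta/3}\qquad(0\leq x\leq1,\ 0<r\leq1).
\end{equation}
It follows that
\[
r^{-t}\lesssim M_r(\nu)\lesssim\sum_{m\geq1}(mr)^{-t/3}r^{-2t/3}\lesssim r^{-t}.
\]
Thus $\tau_\nu=t$ exists and does not depend on $\omega$.

Since $\psi^t(1^n)=1$ for all $n$, we have $\gamma\geq t$. Put $\bt=(3t/4,3t/4)$. For $s\leq t$, the function
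\[
\psi_\bt^s(u)=p_u^q\,|\det A_u|^{s-3t/4}\,\alpha_1(u)^{3t/2-s}
\]
is submultiplicative. Also
\[
\sum_{i=1}^3\psi_\bt^t(i)\leq(2/3)^{t/4}+2\cdot3^{|q|}2^{-t}\leq(2/3)^3+2\cdot2^{-6}<1.
\]
The same sum is less than $1$ at some $s<t$. Therefore $\Gamma(\bt)<t\leq\gamma$, and Proposition \ref{strict} is available for this $\bt$.

\subsection{Scales at which the corner is hidden}

Let $L(n)$ be the length of the longest run of 3s in $\omega$ which starts at or before position $n$. Fix a small $\eps>0$, and put $n=\lceil\eps\log_2(1/r)\rceil+1$. Suppose that $Q=Q_1(z;r,r^\eps)\subset R$, where $z\in S_uF$ and $|u|=n$. Then $u\neq1^n$, so $u=v\,i\,1^k$ with $i\in\{2,3\}$ and $0\leq k<n$.

Let $\omega'=222\dots$ if $i=2$, and $\omega'=\omega$ if $i=3$. The point coded by $1\omega'$ is $f_i(0)$. For $i=2$ this is because $f_2$ fixes $4a/3$, and for $i=3$ it is \eqref{glue}. Put $u'=v\,1\,\omega'_1\dots\omega'_k$, and let $y$ be the point coded by $\omega'_{k+1}\omega'_{k+2}\dots$. Then
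\[
f_u(0)=f_{u'}(y),\qquad y\geq1/9,\qquad1-y\geq2^{-L(n)-1}.
\]
The sets $S_uF$ and $S_{u'}F$ lie in adjacent horizontal strips of height $2^{-n}$, so both are within the vertical range of $Q$.

Write $\pi_1z=f_u(x)=f_{u'}(y+\lambda x)$, where $x\in[0,1]$ and $0<\lambda\leq3^n$. Either $x\geq3^{-n}(1-y)$, or else $y+\lambda x\in[1/9,1]$. Apply \eqref{mass} inside $S_uF$ in the first case and inside $S_{u'}F$ in the second. In both cases $\mu(Q)\geq2^{-O(n+L(n))}r^{2\beta/3}$. There are at most $r^{-1-\eps}$ disjoint rectangles, so
\[
N_1(r,r^\eps)\leq2^{O(n+L(n))}\,r^{-1-2t/3},
\]
with implied constant independent of $\eps$.

In the other direction, if $\eps<2/5$ then every $Q_2(z;r,r^\eps)$ centred in $F$ contains a cylinder of length $\lceil\log_2(1/r)\rceil$. Its measure is thus $\gtrsim r^{\beta/2}$, and so $N_2(r,r^\eps)\lesssim r^{-2-t/2}$.

Both $1+2t/3$ and $2+t/2$ are less than $3t/4$. So, for small $\eps$ and small $\delta$, condition \eqref{window} holds provided that $L(n)\leq n$ for all the values of $n$ arising from $r\in[\delta^2,\delta^\eps]$.

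In example (I) we have $L(n)=1$ for all $n$, and Proposition \ref{strict} gives $\overline\tau_\mu<\gamma$. In example (II), take $\delta=2^{-k_m^3}$ with $m$ large. The relevant $n$ satisfy $k_m^2\leq n<k_{m+1}$, so $L(n)\leq k_m^2\leq n$. Proposition \ref{strict} gives $\underline\tau_\mu<\gamma$.

\subsection{Scales at which the corner is uncovered}

It remains to prove that $\overline\tau_\mu=\gamma$ in example (II), where $a<1/4$. Fix $\eps>0$, let $k=k_m$ be large, and put $r=2^{-k^2}$.

The part of $S_1F$ below height $1/2+2^{-k-1}$ projects into the intervals $f_{1v}[0,1]$ with $v\in\{2,3\}^k$. Since $a<1/4$, these intervals are $\gtrsim4^{-k}$ apart. The one with $v=\omega_1\dots\omega_k$ contains $1/2$. Because $\omega_{k+1}=\dots=\omega_{k^2}=3$, its right endpoint is at most $1/2+r$.

Choose $z\in S_3F$ with $\pi_1z=1/2+3r$. Then $z\in S_{31}F$, so $\pi_2z\in[1/4,1/2]$. For large $k$, the rectangle $Q=Q_1(z;r,r^\eps)$ lies in $R$, and by the preceding paragraph it misses $S_1F$. It also misses $S_2F$. Therefore
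\[
\mu(Q)\leq\nu([0,8r])\lesssim r^\beta,
\]
and $N_1(r,r^\eps)\gtrsim r^{-t}$. This shows that $\tau_1^\circ\geq\tau_1$. The system is of separated type and satisfies condition (c) of Theorem \ref{main} for $j=2$, so the argument of Section \ref{allq} gives $\tau_2^\circ\geq\tau_2$. Hence $\gamma^\circ\geq\gamma$, and Theorem \ref{criterion} yields $\overline\tau_\mu=\gamma$. \hfill\qed

\end{document}
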